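\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short construction of hyperbolic knots with a large toroidal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eudave-Mu\~noz and Teragaito proved that infinitely many hyperbolic knots in $S^3$ have a surgery which is a graph manifold with five disjoint, pairwise non-parallel incompressible tori. We give a short proof that uses no diagrams. The knots lie on a genus two Heegaard surface, and their hyperbolicity follows from an elementary argument with annuli.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic knot in $S^3$ has only finitely many non-hyperbolic surgeries \cite{Thurston}. When one of them contains an incompressible torus, its slope is integral or half-integral \cite{GL}. How many tori can a single surgery create? A question of Motegi, recorded in \cite{Tsutsumi}, is whether the number of JSJ pieces is bounded independently of the knot. There are bounds for tori that meet the core of the surgery once or twice. For disjoint non-parallel Seifert surfaces of genus one, Tsutsumi \cite{Tsutsumi} obtained the bound seven, and Valdez-S\'anchez \cite{Valdez} the sharp bound five. For nested twice punctured tori of integral slope, Aranda, Ram\'{\i}rez-Losada and Rodr\'{\i}guez-Viorato \cite{ARR} obtained the bound six.

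In the other direction, Eudave-Mu\~noz and Teragaito \cite{ET} found infinitely many hyperbolic knots with a surgery which is a graph manifold with five JSJ tori. They apply the Montesinos trick to a tangle and identify its two fillings by diagrams. They deduce hyperbolicity from an isotopy lemma for the dual knot, together with theorems of Gabai \cite{Gabai}, Scharlemann \cite{Sch} and Gordon--Luecke \cite{GL}.

Here we prove their result without diagrams, without the isotopy lemma, and without those three theorems. We stack seven copies of a thickened punctured torus, with one surgery in each. A few lines of algebra show that the stack closes up to $S^3$, and the graph manifold is read off from the layers. The middle of the stack gives a Heegaard surface containing the knot, so a satellite torus would be cut into annuli lying in handlebodies, and these are easy to exclude. We define our knots directly and do not identify them with the knots pictured in \cite{ET}. They realize every list of multiplicities of exceptional fibers found in the five-torus family there, and no parameter needs to be large.

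Several ideas come from earlier work. Our blocks are the simple pairs of \cite{Tsutsumi,Valdez}, described by surgery as in \cite{EGMR}, and Lemma \ref{handlebodies} is an instance of a handlebody criterion of \cite{Valdez}. Placing the knot on one of six Seifert tori of another knot is suggested in the last paragraph of \cite{ET}, and the Seifert invariants listed there guided our choice of coefficients. Cutting a satellite torus along a genus two surface is a known technique; see Ozawa \cite{Ozawa}, and Koda and Ozawa \cite{KO} for a hyperbolicity criterion with non-integral slopes. Our contribution is the explicit stack, its verification, and the use of Lemma \ref{criterion} to prove hyperbolicity.

\section{The examples}

We write $E(K)$ for the exterior of a knot $K$, and $K(r)$ for the result of $r$-surgery. If $K\subset\partial H$, then $H[K]$ is $H$ with a 2-handle attached along $K$. An annulus or torus is \emph{essential} if it is incompressible and not boundary parallel. By $D^2(i,j)$ and $A^2(i)$ we mean Seifert fibered spaces over the disk and the annulus with exceptional fibers of the indicated multiplicities. Standard facts on incompressible surfaces, Seifert fibered spaces and JSJ decompositions are used as in \cite{Jaco}.

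Let $F$ be the torus $\mathbb R^2/\mathbb Z^2$, with coordinates $(\xi,\eta)$, minus the open square $(0,\frac12)^2$. Take the origin, which lies in $\partial F$, as base point. The loops $a$ and $b$ along the $\xi$-axis and the $\eta$-axis form a basis of $\pi_1(F)$. The annuli
\[
R_a=\{\tfrac23\le\eta\le\tfrac56\},\qquad R_b=\{\tfrac23\le\xi\le\tfrac56\}
\]
are parallel to $a$ and $b$, respectively.

Consider the solid torus $R_a\times[\frac13,\frac23]$ in $F\times[0,1]$. Let $\lambda$ be its longitude parallel to $a$, and $\mu$ its meridian, both joined to the base point along the last segment of $b$. If $a_-,b_-$ and $a_+,b_+$ are the copies of $a,b$ on the bottom and the top, then in the complement of this solid torus
\[
a_+=a_-=\lambda,\qquad b_+=b_-\mu,
\]
where the second equation fixes the orientation of $\mu$. Given a reduced fraction $i/j$ with $j\neq0$, refill with a solid torus $V$, with core $z$, in such a way that $\lambda=z^j$ and $\mu=z^i$. Call the result the \emph{block} $B(a,i/j)$. Exchanging the roles of $a$ and $b$ defines $B(b,i/j)$.

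A block is the union of $F\times[0,\frac13]$, the solid torus $V$, and a collar of its top. So, up to homeomorphism, stacking a block on a manifold just attaches a solid torus along an annulus that winds $|j|$ times around it.

Fix an integer $n$ with $|n|\ge2$, and reduced fractions $\alpha=p'/p$ and $\beta=q'/q$ with $p,q\ge1$. Stack the seven blocks of the following table. The block $B_k$ has bottom $F_{k-1}$ and top $F_k$, and $a_k,b_k$ are the copies of $a,b$ in $F_k$. The letters $s,v,x,y,u,t$ denote the cores of the solid tori.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
B_1=B(a,\alpha) & a_1=a_0=s^p & b_1=b_0s^{p'}\\[2pt]
B_2=B(b,-1/2) & b_2=b_1=v^2 & a_2=a_1v^{-1}\\[2pt]
B_3=B(a,1/n) & a_3=a_2=x^n & b_3=b_2x\\[2pt]
B_4=B(b,1) & b_4=b_3 & a_4=a_3b_3\\[2pt]
B_5=B(a,-1/n) & a_5=a_4=y^n & b_5=b_4y^{-1}\\[2pt]
B_6=B(b,-1/2) & b_6=b_5=u^2 & a_6=a_5u^{-1}\\[2pt]
B_7=B(a,\beta) & a_7=a_6=t^q & b_7=b_6t^{q'}
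\end{array}
\]
Now close the stack like an open book: glue $F_7$ to $F_0$ by the identity, and collapse each vertical circle of the boundary $\partial F\times S^1$ to a point. We obtain a closed orientable manifold $M$, in which all the $F_k$ have the same boundary $L$. The genus two surface $S=F_0\cup F_3$ splits $M$ into
\[
H=B_1\cup B_2\cup B_3\qquad\text{and}\qquad H'=B_4\cup B_5\cup B_6\cup B_7 .
\]

\begin{lemma}\label{handlebodies}
For all $\alpha$ and $\beta$, both $H$ and $H'$ are handlebodies of genus two.
\end{lemma}

\begin{proof}
Suppose that a solid torus is attached to a handlebody along an annulus which is incompressible in the solid torus, and whose core belongs to a basis of the fundamental group of the handlebody. The result is irreducible, and its group is free, with that basis element replaced by the core of the solid torus. Hence it is a handlebody \cite[Theorem 5.2]{Hempel}.

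Starting from $F\times I$, each block is added in this way. Write $\to$ for the addition of a block and $\sim$ for a change of basis. The table gives
\begin{align*}
H&:\ \{a_0,b_0\}\to\{s,b_0\}\sim\{s,b_1\}\to\{s,v\}\sim\{s,a_2\}\to\{s,x\},\\
H'&:\ \{a_3,b_3\}\to\{a_4,b_4\}\to\{y,b_4\}\sim\{y,b_5\}\to\{y,u\}\sim\{y,a_6\}\to\{y,t\}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{sphere}
If $\alpha+\beta=4\pm\frac1{pq}$, then $M$ is the 3-sphere.
\end{theorem}

\begin{proof}
For the moment let $\alpha$ and $\beta$ be arbitrary. Let $Z$ be the union of the surgery solid tori of $B_7$ and $B_1$ with the copy of $R_a\times I$ that joins them across $F_0$. It is Seifert fibered over a disk, with fiber parallel to $a$ and at most two exceptional fibers.

The closure $W$ of $M-Z$ does not depend on $\alpha$ or $\beta$. Up to homeomorphism, it is $B_2\cup\dots\cup B_6$ with the complement of $R_a$ in $F_6$ glued to the complement of $R_a$ in $F_1$. Thus $\pi_1(W)$ is generated by the elements in rows 2--6 of the table, and in addition $a_6=a_1$. Call this element $c$.

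Rows 2--6 give
\[
c=x^nv,\qquad y^n=x^nv^2x=cvx,\qquad u^2=v^2xy^{-1},\qquad y^n=cu .
\]
The second and fourth equations give $u=vx$. The third then reads $vxu=vuy^{-1}$, that is, $y=u^{-1}x^{-1}u$. Substituting this in the fourth, we get $c=u^{-1}x^{-n}=(cx)^{-1}$. Therefore
\[
x=c^{-2},\qquad v=c^{2n+1},\qquad u=c^{2n-1},\qquad y=c^2,\qquad b_6^{-1}b_1=u^{-2}v^2=c^4 .
\]
So $c$ generates $\pi_1(W)$. By the loop theorem the torus $\partial W$ compresses, and $W=(S^1\times D^2)\,\#\,\Sigma$ for a closed simply connected manifold $\Sigma$.

The fiber of $Z$ represents $c$, so it is a longitude of this $S^1\times D^2$, and the fibration extends with no new exceptional fiber. Hence $M=\Lambda\,\#\,\Sigma$, where $\Lambda$ is a union of two solid tori. The loops $c$ and $b_6^{-1}b_1$ generate $H_1(\partial W)$, so by rows 1 and 7,
\[
H_1(\Lambda)=H_1(M)=\langle\, s,t \mid ps=qt,\ \ p's+q't=4ps\,\rangle .
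\]
The determinant of this presentation is $pq(\alpha+\beta-4)$. Under our hypothesis it is $\pm1$, and so $\Lambda=S^3$.

Finally, $\Sigma=S^3$. This follows from the Poincar\'e conjecture, but there is an elementary reason. Since $\Sigma$ does not depend on $\alpha$ or $\beta$, take $\alpha=\beta=0$. Then $H_1(\Lambda)=\mathbb Z/4$, so $\Lambda$ has Heegaard genus one, while $\Lambda\,\#\,\Sigma$ has genus at most two by Lemma \ref{handlebodies}. Heegaard genus is additive under connected sum \cite{Haken}. Thus $\Sigma$ is simply connected and of genus at most one, so it is $S^3$.
\end{proof}

From now on let $p,q\ge2$ be coprime, and choose $p',q'$ with $p'q+q'p=4pq\pm1$, so that $M=S^3$. For example, $\alpha=1/2$ and $\beta=11/3$ will do. Given coprime integers $d,e$ with $d\ge3$, let
\[
K=K(\alpha,\beta,n,e/d)\subset F_0
\]
be a simple closed curve in the homology class $db-ea$. Let $r$ be the integral slope that $F_0$ determines on $K$.

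\begin{prop}\label{graph}
The manifold $K(r)$ is an irreducible graph manifold. Its JSJ decomposition has five tori and six pieces, which are arranged in a line in the order
\[
D^2(d,p),\quad A^2(2),\quad A^2(|n|),\quad A^2(|n|),\quad A^2(2),\quad D^2(q,d).
\]
The fibers of adjacent pieces meet once.
\end{prop}

\begin{proof}
Two meridian disks of the new solid torus cap off the pair of pants $F_0\cap E(K)$ to a disk $D$ bounded by $L$. They cut that solid torus into two 2-handles, attached along $K$ to $B_1$ and to $B_7$ (compare \cite[Lemma 2.1]{Dean}).

Thicken $D$ to a 2-handle attached to $B_2\cup\dots\cup B_6$ along $L$. This puts back the square that was removed to form $F$. Each $F_k$, $1\le k\le6$, is completed by a copy of $D$ to a torus $T_k$. These tori cut $K(r)$ into pieces $X_1,\dots,X_7$, where $X_1\cong B_1[K]$ and $X_7\cong B_7[K]$.

For $2\le k\le6$, the piece $X_k$ is $T^2\times I$ with the surgery of $B_k$. It is fibered over an annulus by curves parallel to the surgery curve, and the core of the surgery is a fiber whose multiplicity is the denominator of the coefficient. So $X_2$ and $X_6$ are of type $A^2(2)$ with fiber $b$, the pieces $X_3$ and $X_5$ are of type $A^2(|n|)$ with fiber $a$, and $X_4\cong T^2\times I$.

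Attaching a 2-handle to $F\times[0,\frac13]$ along $K\times0$ gives a solid torus, around which $R_a\times\frac13$ winds $d$ times. The piece $X_1$ is its union, along this annulus, with a solid torus around which the annulus winds $p$ times. Thus $X_1$ is of type $D^2(d,p)$ with fiber $a$. Symmetrically, $X_7$ is of type $D^2(q,d)$ with fiber $a$.

Absorb the product $X_4$ into $X_5$. On each of $T_1,T_2,T_5,T_6$ the fibers from the two sides are $a$ and $b$. On $T_3$ they are $a_3$ and $a_4=a_3b_3$. In every case they meet once. None of the six pieces is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. So each is irreducible, has incompressible boundary, and has a unique Seifert fibration. It follows that $K(r)$ is irreducible and that $T_1,T_2,T_3,T_5,T_6$ are its JSJ tori.
\end{proof}

The next lemma does not depend on our construction.

\begin{lemma}\label{criterion}
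Let $S^3=H\cup_S H'$ be a Heegaard splitting of genus two, and let $K$ be a non-separating curve in $S$. Let $r$ be the slope determined by $S$, so that $K(r)=X\cup_T X'$, where $X=H[K]$, $X'=H'[K]$ and $T$ is a torus. Suppose that $X$ and $X'$ are irreducible with incompressible boundary, and that no slope on $T$ is the boundary slope of essential annuli in both $X$ and $X'$. Then $E(K)$ contains no essential torus.
\end{lemma}

\begin{proof}
The surface $P=S\cap E(K)$ cuts $E(K)$ into copies of $H$ and $H'$, and $T$ is $P$ capped off with two disks. The surface $P$ is incompressible. Indeed, a compressing disk in $H$, say, would be an essential disk of $H$ missing $K$. Then $\pi_1(X)$ would be a free product of two cyclic groups, which cannot contain $\pi_1(T)=\mathbb Z^2$.

Suppose that $Q\subset E(K)$ is an essential torus, isotoped to meet $P$ minimally. It does meet $P$, because a handlebody contains no incompressible torus. So $P$ cuts $Q$ into annuli, each incompressible in $H$ or $H'$, and none parallel into $P$.

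No curve of $Q\cap P$ is parallel to $K$ in $S$. Otherwise the one nearest to $K$ would cobound with $K$ an annulus whose interior misses $Q$. As $Q$ is essential, $K$ would then be a non-trivial cable of the core of the solid torus bounded by $Q$, with cabling slope $r$. Surgery on a cable along this slope has a lens space summand \cite{Gordon}, whereas $K(r)$ is irreducible and has infinite fundamental group.

Let $A$ be one of the annuli, say in $H$. We claim that $A$ is essential in $X$.

First, $A$ is not parallel to an annulus in $S$, for that annulus would either miss $K$ or have $K$ as its core, and we have excluded both cases. Boundary compressing $A$ in the handlebody $H$ therefore gives an essential disk disjoint from $A$. So $A$ lies in a solid torus obtained by cutting $H$ along this disk. Being incompressible, $A$ winds non-trivially around this solid torus. Hence each curve of $\partial A$ is non-zero in $H_1(H)$, and so it is non-separating in $S$.

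Now, a curve in $P$ that bounds a disk in $T$ is trivial in $S$, parallel to $K$, or separating in $S$, according as that disk contains zero, one or two of the capping disks. Thus the curves of $\partial A$ are non-trivial in $T$, and $A$ is incompressible in $X$.

Suppose that $A$ is boundary parallel in $X$. Then it cuts $X$ into a product region $U$ and a copy $X_0$ of $X$. The 2-handle misses $A$, so it lies in one of these. If it lies in $X_0$, then $A$ is parallel into $P$ through $U$, which is excluded. If it lies in $U$, then $X_0$ is a component of $H$ cut along the incompressible annulus $A$. Then $\pi_1(X_0)$, which contains $\mathbb Z^2$, embeds in the free group $\pi_1(H)$. This contradiction proves the claim.

In the same way, the annuli in $H'$ are essential in $X'$. Any curve of $Q\cap P$ now gives a slope forbidden by the hypothesis.
\end{proof}

\begin{theorem}\label{main}
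Let $K=K(\alpha,\beta,n,e/d)$ and $r$ be as above.
\begin{enumerate}
\item The knot $K$ is hyperbolic.
\item The manifold $K(r)$ is a graph manifold with five disjoint, pairwise non-isotopic incompressible tori.
\item The family contains infinitely many distinct knots.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (2) is contained in Proposition \ref{graph}.

For (1), we apply Lemma \ref{criterion} to the splitting given by Lemma \ref{handlebodies} and Theorem \ref{sphere}. The torus $T=F_3\cup D$ is isotopic to $T_3$, so we may take
\[
X=X_1\cup X_2\cup X_3,\qquad X'=X_4\cup X_5\cup X_6\cup X_7 .
\]
Both are irreducible with incompressible boundary. Isotope an essential annulus of $X$ to meet $T_2$ minimally. A part of it adjacent to $T_3$ is then an essential annulus in $X_3$. This part cannot be horizontal, because the base orbifold of $X_3$ has negative Euler characteristic. So it is vertical, and its slope on $T_3$ is $a_3$. Likewise, every essential annulus in $X'$ has the slope $a_3b_3$ of the fiber of $X_4\cup X_5$. These slopes differ, so $E(K)$ contains no essential torus.

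Every surgery on a torus knot, including the trivial knot, is Seifert fibered or reducible \cite{Moser}, and $K(r)$ is neither. A knot that is not a torus knot and has no essential torus in its exterior is hyperbolic \cite{Thurston}. This proves (1).

For (3), let $d$ vary. By uniqueness of the JSJ decomposition, we obtain infinitely many different manifolds $K(r)$. Each hyperbolic knot has only finitely many non-hyperbolic surgeries \cite{Thurston}, so infinitely many knots occur.
\end{proof}

\section{Properties of the examples}

The disk $D$ meets the dual knot, that is, the core of the surgery, in two points. So the five JSJ tori come from disjoint twice punctured tori in $E(K)$. None of them can be isotoped off the dual knot, since it would become an essential torus in $E(K)$. They are separating, so two points is the minimum. Thus the analogue of the isotopy lemma of \cite{ET} follows here from hyperbolicity. Moreover, an incompressible torus lying in one of the six pieces is boundary parallel there. Hence every incompressible torus of $K(r)$ is isotopic to one of the five.

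To compare with \cite{ET}, denote the parameters of that paper by $(\ell,m,n_0,p_0,q_0)$, and put
\[
\alpha=2+\frac{q_0}{p_0q_0-1},\qquad \beta=2-\frac1{p_0},\qquad n=n_0+1,\qquad \frac ed=\frac{\ell}{m\ell-1}.
\]
Then $\alpha+\beta=4+\frac1{p_0(p_0q_0-1)}$, and the restrictions imposed in \cite{ET} imply $p,q,|n|\ge2$ and $d\ge3$. So Theorem \ref{main} applies, and Proposition \ref{graph} gives the same six pieces as \cite[Proposition 1]{ET}, as far as their bases, multiplicities and order are concerned. We do not claim that the knots coincide. Indeed, the middle genus two surface of the five-torus examples in \cite{ET} is described there as knotted, while ours is a Heegaard surface.

A second family in \cite{ET} has four tori. Our stack also yields such examples. Take $\alpha=0$, $\beta=4+1/q$ with $q\ge2$, and $d,|e|\ge3$. Theorem \ref{sphere} still applies. Now $B_1$ is a product, so $X_1\cup X_2\cong B_2[K]$ is a single piece of type $D^2(|e|,2)$ with fiber $b$. The rest of the argument is unchanged. We obtain infinitely many hyperbolic knots with a graph manifold surgery whose JSJ pieces are
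\[
D^2(|e|,2),\quad A^2(|n|),\quad A^2(|n|),\quad A^2(2),\quad D^2(q,d).
\]

\end{document}
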